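\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fl}{\mathfrak{f}}

\begin{document}

\title[Optimal arrangements of perfect conductors]{Optimal arrangements for the electric field concentration in the perfect conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a composite densely filled with perfect conductors, narrow gaps cannot be avoided and the electric field in them is large. We determine how to place the inclusions so that it is as small as possible. For equal disks at any area fraction close to the maximal one, the hexagonal array is the unique minimizer of both the maximal field and the effective conductivity, among all periodic arrangements with arbitrarily many disks per cell. In every dimension and for every shape, we bound the maximal field from below in terms of the optimal packing density. For balls in dimensions $3$, $8$ and $24$, the densest lattices attain this bound up to a bounded term.
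\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A composite with a high volume fraction of conducting or stiff inclusions contains many narrow gaps, and the field in these gaps is where damage is expected to start. The purpose of this paper is to find the least possible field concentration at a given volume fraction, and the arrangement which produces it.

Let $\Lambda$ be a lattice in $\R^n$, and let $\{D_i\}$ be a $\Lambda$-periodic family of bounded smooth domains with disjoint closures. Put $\Omega=\R^n\setminus\bigcup_i\overline{D_i}$. For an applied field $p\in\R^n$, the perfect conductivity problem is
\begin{equation}\label{eq}
\begin{cases}
\Delta u_p=0&\mbox{in }\Omega,\\
u_p\mbox{ is constant}&\mbox{on each }\overline{D_i},\\
\int_{\partial D_i}\partial_\nu u_p=0&\mbox{for each }i,\\
u_p-p\cdot x&\mbox{is $\Lambda$-periodic}.
\end{cases}
\end{equation}
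For $n=2$ it also describes antiplane shear of a matrix reinforced by rigid fibers.

The field between two given inclusions is well understood. Following the computations of Babu\v ska, Andersson, Smith and Levin \cite{basl}, Li and Vogelius \cite{lv} and Li and Nirenberg \cite{ln} proved that it stays bounded at finite contrast. For two perfect conductors at distance $\eps$, it is generically of order $\eps^{-1/2}$ in the plane \cite{akl,yun} and $(\eps|\log\eps|)^{-1}$ in space \cite{bly}. Its leading term was found by Kang, Lim and Yun \cite{kly} for disks. H.G. Li \cite{li} obtained it for convex inclusions, as the voltage across the gap times an explicit singular field. See \cite{dy} for a recent survey. In all these works the positions of the inclusions are prescribed.

Much less is known when the positions can be chosen. The bounds of Hashin and Shtrikman \cite{hs} for the effective conductivity, and of Lipton \cite{lipton} for the field, allow arbitrary shapes and sizes. They therefore stay finite as equal disks approach close packing. For equal disks the hexagonal array is the expected minimizer of the effective conductivity. Extremal properties of regular arrays were studied by Kozlov \cite{kozlov} and by Berlyand and Mityushev \cite{bm}. Mityushev and Rylko \cite{mr} treated the minimality of the hexagonal array when the concentration is not high. At high concentration, Keller's asymptotics \cite{keller1} and the network approximation \cite{bk} give the leading term, and Mityushev \cite{mit} related the minimization of the network energy to sphere packing. A leading term cannot identify the minimizer of \eqref{eq}, because competing arrangements may differ by less than the remainder.

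In this paper we solve the exact problem for dense arrays of disks, for the effective conductivity and for the maximal field. To our knowledge neither was known. We also prove a lower bound for the field in all dimensions, which shows that its blow-up near close packing cannot be avoided by any arrangement.

\subsection{Notations and Main Results}
Let $U=(u_{e_1},\dots,u_{e_n})$, and let $C_i\in\R^n$ be its value on $D_i$. Write $|\Lambda|$ for the volume of a period cell. The maximal field $M$ and the effective conductivity tensor $A$ are defined by
$$
M=\sup_{|p|=1}\|\nabla u_p\|_{L^\infty},\qquad
p\cdot Ap=\frac1{|\Lambda|}\int_{\Omega/\Lambda}|\nabla u_p|^2 .
$$
Thus $M$ is the Lipschitz constant of $U$.

When the inclusions are unit balls, we identify the arrangement with its set of centers $X$. It has $N$ points per cell, and $C_x$ is the value of $U$ on the ball centered at $x$. For a pair $e=(x,x')$ of distinct centers set
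$$
\delta_e=|x'-x|-2,\qquad \nu_e=\frac{x'-x}{|x'-x|},\qquad z_e=\frac{x+x'}2,\qquad V_e=C_{x'}-C_x .
$$
Let $I_e$ be the shortest segment between the two balls, parametrized affinely by $t\in[0,1]$.

In the plane, let $X_\eps$ be the hexagonal lattice with minimal distance $2+\eps$. Its triangles have area $a_\eps=\frac{\sqrt3}4(2+\eps)^2$. Its maximal field and effective conductivity are denoted by $M_\eps$ and $\sigma_\eps I$. We shall see that
\begin{equation}\label{hexas}
M_\eps=\frac2\eps+\frac43+O(\eps),\qquad \sigma_\eps=\frac{\sqrt3\,\pi}{\sqrt\eps}\,(1+o(1)).
\end{equation}
An arrangement has the same area fraction as $X_\eps$ exactly when $|\Lambda|=2Na_\eps$.

\begin{theorem}\label{thm1}
There is an absolute constant $\eps_0>0$ with the following property. Let $0<\eps<\eps_0$, and let $X$ be any periodic arrangement of unit disks with the same area fraction as $X_\eps$. Then

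(i) $M\geq M_\eps$;

(ii) $\tr A^{-1}\leq 2/\sigma_\eps$, and consequently $\tr A\geq2\sigma_\eps$ and $\det A\geq\sigma_\eps^2$.

\noindent Equality holds in any one of these inequalities if and only if $X$ is congruent to $X_\eps$.
\end{theorem}

\begin{remark}
The threshold $\eps_0$ does not depend on $N$ or $\Lambda$. The competitors may be anisotropic, and may contain voids, cracks, dislocations and arbitrarily small gaps. By the duality \eqref{dual} below, (ii) also says that the hexagonal array of holes is the unique maximizer of the mean conductivity of a densely perforated sheet.
\end{remark}

For general $n$, let $K$ be a bounded domain with smooth connected boundary. Let $\phi_*$ be the supremum of the densities of periodic packings of $\R^n$ by congruent copies of $K$.

\begin{theorem}\label{thm2}
Let $n\geq2$, and let the $D_i$ be congruent copies of $K$ with volume fraction $\phi$.

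(i) For every such arrangement,
\begin{equation}\label{univ}
M\geq\frac1{1-(\phi/\phi_*)^{1/n}} .
\end{equation}
If $K$ is the unit ball, the same bound holds for the largest mean field across a gap, $G=\sup_e|V_e|/\delta_e\leq M$.

(ii) Let $K$ be the unit ball and $n=2,3,8$ or $24$. Let $X$ be, respectively, the hexagonal, face-centered cubic, $E_8$ or Leech lattice with minimal distance $2+\eps$. Then $X$ minimizes $G$ among all periodic arrangements of its volume fraction, for every $\eps>0$. As $\eps\to0$, it minimizes $M$ up to a bounded term, and
$$\inf M=\frac{2+\eps}{\eps}+O(1).$$
\end{theorem}

Part (ii) uses the fact that these four lattices give the densest packings of balls in their dimensions \cite{ft,hales,via,ckmrv}.

\begin{remark}
The rate $\eps^{-1}$ is worse than the rates for two isolated inclusions. For an isolated pair in dimension two or three, the voltage across the gap tends to zero \cite{bly,li}. Theorem \ref{thm2} shows that in a dense composite the voltages cannot all be relieved in this way.
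\end{remark}

\begin{remark}
We do not compute $\eps_0$, and Theorem \ref{thm1} says nothing about intermediate area fractions or finite conductivities. In dimension three we do not identify the exact minimizer of $M$.
\end{remark}

From now on $C$ and $c$ are positive constants depending only on the dimension, unless a subscript indicates otherwise. Triangles and sides are counted modulo periods.

\subsection{The outline of the proof of Theorems \ref{thm1} and \ref{thm2}}
The first idea is to use the potential itself to move the inclusions closer together.

\begin{proof}[Proof of Theorem \ref{thm2} (i)]
Since $U-x$ is periodic, $M\geq1$. For $L>M$, the map $x\mapsto x-U(x)/L$ is injective, and it is a translation on each $D_i$. Hence the sets $D_i-C_i/L$ are disjoint copies of $K$. They are periodic with respect to $(1-1/L)\Lambda$, so $\phi(1-1/L)^{-n}\leq\phi_*$. Letting $L\to M$ gives \eqref{univ}.

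For unit balls and $L>G\geq1$, the points $x-C_x/L$ have mutual distances at least $2+\delta_e-|V_e|/L\geq2$. The same argument applies.
\end{proof}

\begin{remark}
The equation in $\Omega$ was not used, and the argument extends to elasticity with rigid balls. Let $U$ be a Lipschitz displacement with $U-x$ periodic, whose strain vanishes in the balls and has eigenvalues at most $M$. For $L>M$, the map $x-U/L$ is strictly monotone. On each ball it is affine with matrix $I-S/L$, where $S$ is skew, so the image contains a unit ball. Thus \eqref{univ} bounds the largest principal strain under unit dilatation, whatever the constitutive law of the matrix.
\end{remark}

For Theorem \ref{thm1} we combine inequalities on triangles with a count of defects, as is usual in crystallization problems \cite{theil,bpt}. The count is a quantitative form of the proof of Thue's theorem in \cite{cw}.

\begin{prop}\label{prop_tri}
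For $0<\kappa<1/10$ there is $c_\kappa>0$ with the following property. Let $Z\subset\R^2$ be periodic, with $N$ points in a cell of area $2Na$. Suppose that $|a-\sqrt3|\leq c_\kappa$ and that the mutual distances in $Z$ are at least $2-c_\kappa$. Then there is a periodic triangulation of $\R^2$ whose vertex set contains $Z$, with sides in $[1,4]$ and angles at least $\pi/6$, such that
\begin{equation}\label{count}
|N_g-2N|\leq N_b,\qquad \sum_{T\ \mathrm{good}}(|T|-a)\leq-c_\kappa N_b .
\end{equation}
Here a triangle is \emph{good} if its vertices lie in $Z$ and its sides are at most $2+\kappa$, and \emph{bad} otherwise. The numbers of good and bad triangles are $N_g$ and $N_b$.
\end{prop}

For the effective conductivity we use Keller's duality \cite{keller2}, recalled in Section \ref{sec2}:
\begin{equation}\label{dual}
|\Lambda|\tr A^{-1}=\min\Big\{\int_{\Omega/\Lambda}|\nabla\Psi|^2:\ \Psi\in H^1_{\rm loc}(\overline\Omega;\R^2),\ \Psi-x\mbox{ periodic}\Big\}.
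\end{equation}
For $X_\eps$, the minimal energy per triangle is $E_\eps=2a_\eps/\sigma_\eps$. The next inequality has no remainder term.

\begin{prop}\label{prop_loc}
Fix a sufficiently small $\kappa$, let $\eps$ be small, and triangulate $X$ by Proposition \ref{prop_tri} with $a=a_\eps$. There are a number $\mu\geq c\eps^{-1/2}$, depending only on $\eps$, and a competitor $\Psi$ in \eqref{dual} such that $\int_{T\cap\Omega}|\nabla\Psi|^2\leq C$ for every bad $T$, while for every good $T$
\begin{equation}\label{loc}
\int_{T\cap\Omega}|\nabla\Psi|^2\leq E_\eps+\mu(|T|-a_\eps)-c\sqrt\eps\sum_{e\subset T}\Big(\sqrt{\delta_e/\eps}-1\Big)^2 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1} (ii)]
Sum over the triangles and use \eqref{count} and \eqref{dual}. For small $\eps$ this gives
$$
|\Lambda|\tr A^{-1}\leq2NE_\eps-\frac{c}{\sqrt\eps}N_b-c\sqrt\eps\sum_{T\ \mathrm{good}}\ \sum_{e\subset T}\Big(\sqrt{\delta_e/\eps}-1\Big)^2 .
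$$
Now $2NE_\eps=2|\Lambda|/\sigma_\eps$. Equality in (ii) forces every triangle to be good and equilateral with side $2+\eps$, so that $X$ is hexagonal. The bounds for $\tr A$ and $\det A$ follow from the inequalities between means.
\end{proof}

We turn to the maximal field. For a pair $e$ with small gap, let $F_e$ be the average of $\partial_{\nu_e}U$ at the two ends of $I_e$. Then $|F_e|\leq M$. Define $w_e$ by
\begin{equation}\label{Fe}
F_e=m(\delta_e)V_e+w_e,\qquad m(\delta)=\frac{\coth(\beta/2)}{2\beta},\qquad\cosh\beta=1+\frac\delta2 .
\end{equation}
The first term is the field of two isolated disks with voltage $V_e$. The function $1/m$ is analytic at $0$, and
\begin{equation}\label{m}
1/m(\delta)=\delta-\delta^2/6+O(\delta^3).
\end{equation}

\begin{prop}\label{prop_neck}
(a) If $\delta_e$ is small, then $|w_e|\leq CMe^{-1/\sqrt{\delta_e}}$.

(b) For nearest neighbors in $X_\eps$, with $\eps$ small, we have $V_e=(2+\eps)\nu_e$, $F_e=M_\eps\nu_e$ and $w_e=w_\eps\nu_e$, where $|w_\eps|\leq Ce^{-1/\sqrt\eps}$. Moreover, \eqref{hexas} holds.

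(c) For every $\eta>0$ there is $c_\eta>0$ such that $|V_e|\leq(1-2c_\eta)M\delta_e$ whenever $\delta_e\geq\eta$.
\end{prop}

Suppose now that $X$ is as in Theorem \ref{thm1} and that $M\leq M_\eps$. Put
$$L=\frac{2+\eps}\eps,\qquad y_x=x-\frac{C_x}L,\qquad Y=\{y_x:x\in X\}.$$
The set $Y$ has $N$ points in a cell of area $2\sqrt3N$, which is exactly the density of close packing. Fix a small $\eta$, and let $\eps$ be small depending on $\eta$. Since $M/L\leq1+C\eps$, Proposition \ref{prop_neck} (c) gives
\begin{equation}\label{ydist}
|y_{x'}-y_x|-2\geq\delta_e-\frac{|V_e|}L\geq
\begin{cases}c_\eta\delta_e&\mbox{if }\delta_e\geq\eta,\\-C\eps&\mbox{if }\delta_e<\eta.\end{cases}
\end{equation}
Triangulate $Y$ by Proposition \ref{prop_tri}, with $a=\sqrt3$ and a fixed $\kappa<c_\eta\eta$. Each good triangle then comes from three points of $X$ whose gaps are less than $\eta$. Since $|V_e|/L\leq2\eta$ on its sides, these points form a triangle with the same orientation.

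In this argument, and in Section \ref{sec4}, a sum $\sum$ without index runs over the sides of all good triangles, once for each triangle. The quantities $\delta_e,\nu_e,V_e,F_e,w_e$ always refer to the points of $X$. Set
\begin{gather*}
f_e=\frac{M_\eps-\nu_e\cdot F_e}{Lm(\delta_e)}\geq0,\qquad r_e=\frac{\nu_e\cdot w_e-w_\eps}{Lm(\delta_e)},\\
\cD=\sum\big((\delta_e-\eps)^2+f_e\big)+c_\kappa N_b .
\end{gather*}

\begin{prop}\label{prop_D}
If $\eta$ is small and $\eps$ is small depending on $\eta$, then
\begin{align}
\cD&\leq C\Big(\Big|\sum r_e\Big|+\sum r_e^2\Big),\label{D1}\\
\Big|\sum r_e\Big|+\sum r_e^2&\leq C\eta\,\cD .\label{D2}
\end{align}
The constants $C$ do not depend on $\eta$.
\end{prop}

The delicate estimate is \eqref{D2}. Each $r_e$ is exponentially small, but it responds linearly to a displacement of the disks, whereas $\cD$ may be quadratic in the displacement. We have to show that the linear terms cancel in the sum.

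\begin{proof}[Proof of Theorem \ref{thm1} (i)]
Assume $M\leq M_\eps$. For a sufficiently small absolute $\eta$, Proposition \ref{prop_D} gives $\cD=0$. Thus all triangles of $Y$ are good, and the corresponding triangles of $X$ are equilateral with side $2+\eps$. Adjacent ones lie on opposite sides of their common side. Hence $X$ is a hexagonal lattice, and $M=M_\eps$.
\end{proof}

The paper is organized as follows. Section \ref{sec2} contains the estimates in the narrow regions, and the proofs of Proposition \ref{prop_neck} and Theorem \ref{thm2} (ii). Propositions \ref{prop_tri} and \ref{prop_loc} are proved in Section \ref{sec3}, and Proposition \ref{prop_D} in Section \ref{sec4}.

\section{The gradient estimates in the narrow regions}\label{sec2}

Let $e=(x,x')$ be a pair of disks with small gap $\delta$, and let $\beta$ be as in \eqref{Fe}. Then $\beta=\sqrt\delta\,(1+O(\delta))$ and $\beta\leq\sqrt\delta$. Choose a complex coordinate $z$ with $x=-i\cosh\beta$ and $x'=i\cosh\beta$, and introduce the bipolar coordinates
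$$\xi+i\theta=\log\frac{z+i\sinh\beta}{z-i\sinh\beta},\qquad0<\theta<2\pi .$$
The two circles are $\xi=\mp\beta$, the segment $I_e$ lies on $\theta=\pi$, and
\begin{equation}\label{scale}
|\nabla\xi|=\frac{\cosh\xi-\cos\theta}{\sinh\beta}.
\end{equation}

The \emph{neck} of $e$ is the rectangle $|\xi|<\beta$, $|\theta-\pi|<\pi-10\beta$. It lies in $B_{1/4}(z_e)$, and its part $|\theta-\pi|<\pi-11\beta$ contains $\Omega\cap B_{1/8}(z_e)$. The balls $B_{1/4}(z_e)$ belonging to different pairs with small gaps are disjoint, and none of them meets a third disk.

As in \cite{kly,li}, we separate the part of the solution produced by the voltage. In the neck write
\begin{equation}\label{decomp}
U=C_x+\tau V_e+W,\qquad\tau=\frac{\xi+\beta}{2\beta},\qquad h_e(t)=W|_{I_e}.
\end{equation}
Then $W$ is harmonic and vanishes on $\xi=\pm\beta$. Such functions decay exponentially in a narrow region; see \cite{llby} for a general statement. Here, if $|W|\leq\Gamma$ in the neck, expansion in $\sin k\pi\tau$ gives
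\begin{equation}\label{decay}
|\nabla^j_{\xi,\theta}W|\leq C_j\Gamma\beta^{-j}e^{-\theta/\beta}\qquad\mbox{for }11\beta\leq\theta\leq\pi,
\end{equation}
and symmetrically for $\theta\geq\pi$. By \eqref{scale}, the gradient of $W$ in the original variables is at most $C\Gamma$ in this range. Also $|\nabla\tau|=m(\delta)$ at the ends of $I_e$. Therefore
\begin{equation}\label{h}
\|h_e\|_{C^1[0,1]}\leq C\Gamma e^{-\pi/\sqrt\delta},\qquad w_e=\frac{h_e'(0)+h_e'(1)}{2\delta}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_neck}]
{\bf STEP 1.} Part (a) follows from \eqref{h}, since we may take $\Gamma=CM$.

\smallskip\noindent{\bf STEP 2.} For $X_\eps$, normalize $C_x=x$. By uniqueness, $U$ commutes with all symmetries of $X_\eps$. The maximum principle gives $|U(z)-z|\leq1$, so we may take $\Gamma=C$. Hence
$$\nabla U=V_e\otimes\nabla\tau+O(1)\ \mbox{ in }\Omega\cap B_{1/8}(z_e),$$
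and $\nabla U=O(1)$ outside these balls by standard estimates. There are three necks in a cell of area $2a_\eps$, and $\int|\nabla\t{}\tau|^2=\pi/\beta+O(1)$ in each. This gives the formula for $\sigma_\eps$.

Each $|\nabla u_p|$ is subharmonic and periodic, so $M_\eps$ is attained on a circle. On $\xi=\pm\beta$ the operator norm of $\nabla U$ equals
$$|V_e+2\beta\,\partial_\xi W|\cdot\frac{\cosh\beta-\cos\theta}{2\beta\sinh\beta}.$$
Both factors are even in $\theta-\pi$. Let $|\theta-\pi|\leq\pi/2$. The logarithm of the second factor has second derivative at most $-1/5$. The logarithm of the first has an exponentially small second derivative, by \eqref{decay}. So the maximum on this arc is at $\theta=\pi$, where the value is $2/\eps+O(1)$. On the rest of the circles the norm is at most $1/\eps+C$. Thus $M_\eps$ is attained at the ends of $I_e$.

By symmetry, $\partial_{\nu_e}U$ takes the same value at both ends, and this value is parallel to $\nu_e$. Therefore $F_e=M_\eps\nu_e$ and
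\begin{equation}\label{Meps}
M_\eps=(2+\eps)m(\eps)+w_\eps .
\end{equation}
Together with \eqref{m} and \eqref{h}, this proves (b).

\smallskip\noindent{\bf STEP 3.} We claim that for each $r>0$ there is $\lambda_r<1$ such that $|\nabla u_p|\leq\lambda_rM$ at all points at distance at least $r$ from the disks, whenever $|p|=1$.

By the maximum principle, it suffices to consider a point $z$ at distance exactly $r$. Then $B_r(z)$ touches a disk $D$ at a point $z'$. The other disks avoid both $B_r(z)$ and $D$, so they avoid $B_{r'}(z')$ for some $r'$ depending only on $r$. Up to a rigid motion, $u_p$ is thus harmonic in the fixed domain $(B_r(z)\cup B_{r'}(z'))\setminus\overline D$ and constant on a fixed arc of its boundary. If the claim failed, a limit of functions $(u_p-u_p(z))/M$ would have $|\nabla u|\leq1$ and $|\nabla u(z)|=1$. It would be affine and nonconstant, yet constant on a circular arc. This is impossible.

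Now let $\delta_e\geq\eta$. The part of $I_e\cap\Omega$ within distance $r$ of the disks has length at most $C\sqrt r(1+\delta_e)$. This is at most $\delta_e/2$ for a suitable $r$ depending on $\eta$. Integrating $\nabla u_p$ along $I_e$ proves (c).
\end{proof}

We next consider the dual problem. Let $v\in H^1_{\rm loc}(\overline\Omega)$, with $v-q\cdot x$ periodic. Extend $v$ into the disks, where $\nabla u_p=0$. This gives
$$\int_{\Omega/\Lambda}\nabla u_p\cdot\nabla^\perp v=|\Lambda|\,p\cdot q^\perp .$$
For $p=A^{-1}q^\perp$, the Cauchy--Schwarz inequality yields $\int_{\Omega/\Lambda}|\nabla v|^2\geq|\Lambda|\,q^\perp\cdot A^{-1}q^\perp$. Equality holds for the harmonic conjugate of this $u_p$. That function is single-valued by the third line of \eqref{eq}, and it has mean slope $q$ by the displayed identity. Summing over $q=e_1,e_2$ gives \eqref{dual}.

\begin{lemma}\label{lem_psi}
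Let $\Psi_\eps$ be the minimizer of \eqref{dual} for $X_\eps$, normalized so that $\Psi_\eps-x$ has mean zero. It has energy $E_\eps$ in each triangle. For nearest neighbors,
$$\Psi_\eps=z_e+\psi(t)\nu_e\ \mbox{ on }I_e,$$
where $\psi(1-t)=-\psi(t)$ and $\|\psi\|_{C^1[0,1]}\leq Ce^{-c/\sqrt\eps}$.
\end{lemma}

\begin{proof}
By uniqueness, $\Psi_\eps$ commutes with the symmetries of $X_\eps$. This proves everything except the estimate. The function $\nu_e\cdot(\Psi_\eps-z_e)$ is harmonic in the neck and odd in $\xi$. It has zero Neumann data on $\xi=\pm\beta$. Its Dirichlet integral is at most $C$, by comparison with the competitor $x$. Expansion in $\sin((2k+1)\pi\xi/2\beta)$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (ii)]
For the four lattices $\phi=\phi_*(2/(2+\eps))^n$, so the right side of \eqref{univ} equals $(2+\eps)/\eps$. For any lattice we may take $C_x=x$. Hence $G=(2+\eps)/\eps$, which proves the first assertion.

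It remains to bound $M$ for the lattice. As before, $|U(z)-z|\leq1$, the maximum is attained on the spheres, and $\nabla U$ is bounded away from the gaps. In a gap, use coordinates $(\zeta,y)\in\R^{n-1}\times\R$ in which the spheres are $y=\pm d(\zeta)/2$, with $d=\eps+2-2\sqrt{1-|\zeta|^2}$. Put
$$\bar v=\frac12+\frac yd,\qquad b=\frac d4-\frac{y^2}d,\qquad W=U-C_x-\bar vV_e .$$
The function $\bar v$ is the auxiliary function of \cite{li}. For $|\zeta|$ less than a small constant, $|\Delta W|\leq C/d$ and $\Delta b\leq-1/d$. On the boundary of this region $|W|\leq Cb$, so the same holds inside. Both $W$ and $b$ vanish on the spheres, whence $|\nabla W|\leq C$ there. Finally $|\nabla\bar v|\leq1/\eps+C$. Thus $M\leq(2+\eps)/\eps+C$.
\end{proof}

\section{Proof of Propositions \ref{prop_tri} and \ref{prop_loc}}\label{sec3}

\begin{proof}[Proof of Proposition \ref{prop_tri}]
Let $\rho=1.99$. Add $N'$ points per cell to $Z$, so as to obtain a maximal periodic set with mutual distances at least $\rho$. Take a periodic Delaunay triangulation of this set. It has $2(N+N')$ triangles, and by maximality their circumradii are less than $\rho$.

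By the law of sines every angle exceeds $\pi/6$, so the largest angle of a triangle lies in $[\pi/3,2\pi/3)$. Hence every triangle has area at least $\frac{\sqrt3}4\rho^2$, and at most $11$ triangles meet at a vertex. At least three triangles meet at each added vertex, and they are all bad. So $N'\leq N_b$, and $|N_g-2N|=|2N'-N_b|\leq N_b$.

A triangle with sides at least $2$ and circumradius at most $\rho$ has area at least $\sqrt3$. Equality holds only for the equilateral triangle of side $2$. By compactness, if $c_\kappa$ is small, every bad triangle with all vertices in $Z$ satisfies $|T|-a\geq c'_\kappa>0$. Let $N''$ be the number of these triangles. The remaining bad triangles, of which there are at most $11N'$, satisfy $|T|-a\geq-0.02$. The sum of $|T|-a$ over all triangles is $-2N'a$. Consequently
$$\sum_{T\ \mathrm{good}}(|T|-a)\leq-2N'a+0.22N'-c'_\kappa N''\leq-3N'-c'_\kappa N''.$$
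Since $N_b\leq11N'+N''$, we obtain \eqref{count} after decreasing $c_\kappa$.
\end{proof}

The next lemma is used here and in Section \ref{sec4}. For $s=(s_1,s_2,s_3)$, let $T(s)$ be the triangle with sides $2+\eps s_j$. Let $P(s)$ be $T(s)$ with the unit disks at its vertices removed. It is bounded by three arcs and three segments. Write $\mathbf 1=(1,1,1)$ and $P=P(\mathbf 1)$, and use the maximum norm for $s$.

\begin{lemma}\label{lem_Phi}
There is $r_0>0$ such that, for small $\eps$ and $|s-\mathbf 1|<2r_0$, there are diffeomorphisms $\Phi_s:P\to P(s)$ with the following properties.

(a) They map arcs onto arcs, and segments affinely onto segments.

(b) They extend holomorphically to complex $s$ with $|s-\mathbf 1|<2r_0$, and $|\nabla\Phi_s-I|\leq C|s-\mathbf 1|$. Every derivative in $(z,s)$ is bounded by a power of $1/\eps$.

(c) For two triangles with a common side, the two maps fit together smoothly across the common segment.
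\end{lemma}

\begin{proof}
Place $T(s)$ so that its vertices $x_i(s)$ are analytic in $s$ and $x_i(s)-x_i=O(\eps|s-\mathbf 1|)$, where $x_i=x_i(\mathbf 1)$. Let $\omega_{ij}(s)=O(\eps|s-\mathbf 1|)$ be the angle through which the side $ij$ has turned. Define
$$R_i(z)=x_i(s)+\mathrm{Rot}\big((1-b_i(z))\omega_{ij}+b_i(z)\omega_{ik}\big)(z-x_i).$$
Here $b_i$ is a fixed smooth function of the polar angle at $x_i$, equal to $0$ near the side $ij$ and to $1$ near the side $ik$. Then $R_i$ maps the $i$th arc onto the new one, and $R_i-\mathrm{id}=O(\eps|s-\mathbf 1|)$ in $C^1(P)$.

Let $d_i=|z-x_i|-1$. Let $\varrho\geq0$ be a smooth cutoff equal to $1$ on $[0,1/5]$ and to $0$ on $[1/2,\infty)$. Put
$$\chi_i=\frac{\varrho(d_i)/d_i}{\sum_l\varrho(d_l)/d_l},\qquad\Phi_s=\sum_i\chi_iR_i .$$
We have $\chi_i=1$ on the $i$th arc and $|\nabla^j\chi_i|\leq C_j\eps^{-j}$, which gives (b). Near the segment of the side $e=ij$, the map $\Phi_s$ is, up to a rigid motion,
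$$z\mapsto z+\eps(s_e-1)\frac{d_i}{d_i+d_j}\,\nu_e .$$
This gives (a) and (c). For small $r_0$ and real $s$, the Jacobian is positive and $\partial P$ is mapped homeomorphically onto $\partial P(s)$. So $\Phi_s$ is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_loc}]
{\bf STEP 1.} \emph{The competitor.} On the segment of each side $e$ of a good triangle, prescribe
\begin{equation}\label{trace}
\Psi=z_e+\frac{2+\delta_e}{2+\eps}\,\psi(t)\,\nu_e .
\end{equation}
By Lemma \ref{lem_psi}, this does not depend on the orientation of $e$. Extend the second term to the neck by regarding $t$ as a function of $\xi$ and multiplying by $(1-|\theta-\pi|/\beta)_+$. By scale invariance, this extension has energy at most $C\|\psi\|_{C^1}^2\leq Ce^{-c/\sqrt\eps}$, whatever the value of $\delta_e$.

Add these extensions to a map with gradient at most $C$ which equals $z_e$ in each $B_{1/8}(z_e)$ and is the identity outside the balls $B_{1/4}(z_e)$. The resulting competitor has energy at most $C$ in each triangle.

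For a good triangle $T$, the set $T\cap\Omega$ communicates with the rest of $\Omega$ only through its three segments. We may therefore replace the competitor there by the map of least energy with the values \eqref{trace}. Denote this least energy by $E(T)$. It is a symmetric function of the three gaps. When all of them equal $\eps$, the minimizer is $\Psi_\eps$, and $E(T)=E_\eps$.

\smallskip\noindent{\bf STEP 2.} \emph{An upper bound.} Let $o$ be the centroid of a good triangle. Then $|z_e-o|^2=\frac13+O(\sum_{e'\subset T}\delta_{e'})$. Consider the map which equals
$$o+(z_e-o)\frac{\theta-10\beta}{\pi-10\beta}$$
in each of the three half necks $10\beta<\theta<\pi$, and $o$ elsewhere. Its energy in a half neck is $2\beta|z_e-o|^2/(\pi-10\beta)$. Adding the extensions from Step 1, we obtain
\begin{equation}\label{upper}
E(T)\leq\frac2{3\pi}\sum_{e\subset T}\sqrt{\delta_e}+C\sum_{e\subset T}\delta_e+Ce^{-c/\sqrt\eps}.
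\end{equation}
By \eqref{hexas}, $E_\eps=\frac2\pi\sqrt\eps\,(1+o(1))$. So \eqref{upper} is asymptotically sharp for the equilateral triangle of side $2+\eps$.

\smallskip\noindent{\bf STEP 3.} \emph{Nearly equal gaps.} Put $H_\eps(s)=E(T(s))/\sqrt\eps$. Pulling back by $\Phi_s$ turns the energy into $\int_P\nabla\Psi\cdot B_s\nabla\Psi$, where $B_s$ is holomorphic in $s$ and $|B_s-I|\leq C|s-\mathbf 1|$. The values \eqref{trace} become those of $\ell_s\circ\Psi_\eps$, where $\ell_s$ is the affine map from $T(\mathbf 1)$ onto $T(s)$.

Decrease $r_0$ if necessary. For complex $s$, the Lax--Milgram lemma gives a unique stationary point of this bilinear energy with these boundary values. It is holomorphic in $s$, and its Dirichlet integral is at most $CE_\eps$. Hence the functions $H_\eps$ extend holomorphically to $|s-\mathbf 1|<2r_0$, with a bound independent of $\eps$.

Let $H$ be any locally uniform limit of $H_\eps$ along a sequence $\eps\to0$. By Step 2,
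$$H(s)\leq\frac2{3\pi}\sum_j\sqrt{s_j}\quad\mbox{for real }s,\qquad\mbox{with equality at }s=\mathbf 1 .$$
Therefore $\partial_jH(\mathbf 1)=1/(3\pi)$ and $\nabla^2H(\mathbf 1)\leq-I/(6\pi)$. Derivatives converge as well, and the third derivatives are uniformly bounded near $\mathbf 1$. Thus $\partial_jH_\eps(\mathbf 1)\to1/(3\pi)$, and there is an absolute $r_1>0$ such that
\begin{equation}\label{concave}
\nabla^2H_\eps(s)\leq-cI\qquad\mbox{for real $s$ with }|s-\mathbf 1|\leq r_1\mbox{ and small }\eps .
\end{equation}

Both $E(T(s))$ and $|T(s)|$ are symmetric in $s$, so their gradients at $\mathbf 1$ are parallel. Choose $\mu$ so that $E(T(s))-\mu|T(s)|$ is stationary at $\mathbf 1$. By Heron's formula,
\begin{equation}\label{heron}
|T|=\sqrt3+\frac1{\sqrt3}\sum_{e\subset T}\delta_e+O\Big(\sum_{e\subset T}\delta_e^2\Big),
\end{equation}
and the area is analytic in the gaps. It follows that $\mu=(1+o(1))/(\sqrt3\,\pi\sqrt\eps)$. The Hessian of $\mu|T(s)|$ in $s$ is $O(\eps^{3/2})$. So \eqref{concave} proves \eqref{loc} for $|s-\mathbf 1|\leq r_1$.

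\smallskip\noindent{\bf STEP 4.} \emph{The other good triangles.} Let $s_e=\delta_e/\eps$, and suppose $|s-\mathbf 1|>r_1$. Since $\delta_e\leq\kappa$, \eqref{upper} and \eqref{heron} give
$$E(T)-E_\eps-\mu(|T|-a_\eps)\leq-\frac{\sqrt\eps}{3\pi}\sum_e(\sqrt{s_e}-1)^2+(C\kappa+o(1))\sqrt\eps\Big(1+\sum_es_e\Big).$$
In this range $\sum_e(\sqrt{s_e}-1)^2\geq c(1+\sum_es_e)$, with $c$ depending only on $r_1$. Choosing first $\kappa$ and then $\eps$ small, we obtain \eqref{loc}.
\end{proof}

\section{The proof of Proposition \ref{prop_D}}\label{sec4}

We keep the assumption $M\leq M_\eps$ and the triangulation of $Y$ chosen in the introduction.

\subsection{Proof of \eqref{D1}}
{\bf STEP 1.} We first show that
\begin{equation}\label{area}
\Big|\sum(\delta_e-\eps)\Big|\leq C\sum(\delta_e-\eps)^2+C_\eta N_b .
\end{equation}
By \eqref{ydist}, the map $y_x\mapsto x$ is Lipschitz on $Y$, with constant $C_\eta$. It differs from $y\mapsto(1+\eps/2)y$ by a periodic map. Extend that periodic map to the added vertices by McShane's formula, which preserves periodicity. Then interpolate affinely on the triangles.

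The Jacobian of the resulting map has integral $2Na_\eps$ over a cell. A bad triangle contributes at most $C_\eta$ in absolute value. A good triangle contributes the area of the corresponding triangle of $X$, since the orientations agree. That area equals
$$a_\eps+\frac{2+\eps}{2\sqrt3}\sum_{e\subset T}(\delta_e-\eps)+O\Big(\sum_{e\subset T}(\delta_e-\eps)^2\Big).$$
As $|N_g-2N|\leq N_b$, we obtain \eqref{area}.

\smallskip\noindent{\bf STEP 2.} Let $2+\gamma_e$ be the length of the side $e$ in $Y$. Projecting onto $\nu_e$, and using \eqref{Fe} and \eqref{Meps}, we find
\begin{equation}\label{gamma}
\gamma_e\geq\tilde\gamma_e:=\delta_e-\frac{\nu_e\cdot V_e}L=g(\delta_e)+f_e+r_e,\qquad g(\delta)=\delta-\frac{\eps\,m(\eps)}{m(\delta)} .
\end{equation}
We have $g(\eps)=0$. By \eqref{m}, $|g'(\delta)|\leq C(\delta+\eps)$ and $g''=\frac13+O(\eta)$ on $[0,\eta]$. Hence
$$g(\delta)\geq g'(\eps)(\delta-\eps)+\tfrac18(\delta-\eps)^2,\qquad|g(\delta)|\leq C\eta|\delta-\eps| .$$
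Also $0\leq f_e\leq C\eta$, and $|\gamma_e|,|\tilde\gamma_e|\leq3\eta$.

By \eqref{count} for $Y$ and Heron's formula,
$$\sum(\gamma_e-C\gamma_e^2)\leq-\sqrt3\,c_\kappa N_b .$$
For small $\eta$, the function $\gamma-C\gamma^2$ is increasing on $[-3\eta,3\eta]$. We may therefore replace $\gamma_e$ by $\tilde\gamma_e$. Since $\tilde\gamma_e^2\leq C\eta^2(\delta_e-\eps)^2+C\eta f_e+3r_e^2$, this yields
$$\sum\Big(\frac{(\delta_e-\eps)^2}{10}+\frac{f_e}2\Big)+c_\kappa N_b\leq C\eps\Big|\sum(\delta_e-\eps)\Big|+\Big|\sum r_e\Big|+C\sum r_e^2 .$$
For small $\eps$, the first term on the right is absorbed by means of \eqref{area}. This proves \eqref{D1}.\qed

\subsection{Proof of \eqref{D2}}
We write $\vartheta$ for positive quantities which are $O(\eps^k)$ for every $k$, uniformly in the arrangement. The implied constants may depend on $\eta$.

\smallskip\noindent{\bf STEP 1.} \emph{Irregular sides.} A \emph{flag} is a triangle of the triangulation together with an ordering $\fl=(x,x',x'')$ of its vertices. Its side is $e=(x,x')$. Summing over the flags of good triangles gives twice the sum $\sum$.

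Call $\fl$ \emph{regular} if both triangles adjacent to $e$ are good and all five of their gaps satisfy $|\delta-\eps|\leq r_0\eps$. Let $\cR$ be the set of regular flags, and let $N_i$ be the number of irregular flags of good triangles. Then
\begin{equation}\label{Ni}
N_i\leq CN_b+C\eps^{-2}\sum(\delta_e-\eps)^2\leq C_\eta\eps^{-2}\cD .
\end{equation}
By Proposition \ref{prop_neck}, $|r_e|\leq Ce^{-1/\sqrt{\delta_e}}+Ce^{-1/\sqrt\eps}$. Thus $|r_e|\leq\vartheta$ if $\delta_e\leq2\eps$, and $|r_e|\leq C\eta(\delta_e-\eps)^2$ if $2\eps<\delta_e<\eta$. The irregular flags therefore contribute at most $(C\eta+\vartheta)\cD$ to the left side of \eqref{D2}. It remains to prove
\begin{equation}\label{goal}
\Big|\sum_{\cR}r_e\Big|+\sum_{\cR}r_e^2\leq\vartheta\,\cD .
\end{equation}

\smallskip\noindent{\bf STEP 2.} \emph{A local relation.} For a flag of a good triangle, let $O_\fl$ be the orthogonal matrix whose columns are $\nu_e$ and the unit normal to $e$ pointing towards $x''$. With $h_e$ as in \eqref{decomp}, put
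$$v_\fl=O_\fl^TV_e,\qquad h_\fl=O_\fl^Th_e .$$
The symmetries of $X_\eps$ act transitively on its flags. So for $X_\eps$ these quantities take values $v_\eps=(2+\eps,0)$ and $h_\eps$ which do not depend on the flag. Define
$$q_\fl=(\delta_e-\eps,\ v_\fl-v_\eps,\ h_\fl-h_\eps,\ r_e)\in\R\times\R^2\times C^1([0,1];\R^2)\times\R,$$
and let $q_\fl'$ consist of the last two components. If $\delta_e\leq2\eps$, then $|q_\fl|\leq C$, by \eqref{h} and the bound $|V_e|\leq M\delta_e$.

Let $x'''$ be the third vertex of the other triangle adjacent to $e$. Denote by $\pi_1\fl,\dots,\pi_5\fl$ the flags
$$(x,x',x''),\quad(x,x'',x'),\quad(x',x'',x),\quad(x,x''',x'),\quad(x',x''',x).$$
Each $\pi_j$ is a bijection of the set of all flags. We claim that there are linear maps $K_j$, depending only on $\eps$, such that for every $\fl\in\cR$
\begin{equation}\label{rel}
q'_\fl=\sum_{j=1}^5K_jq_{\pi_j\fl}+R_\fl,\qquad\|K_j\|\leq\vartheta,\qquad|R_\fl|\leq\vartheta\sum_{j=1}^5|q_{\pi_j\fl}|^2 .
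\end{equation}

To prove this, work in the frame $O_\fl$ and subtract $C_x$ from $U$. The two triangles of $X$, with the four disks removed, form a domain $Q$ which contains the neck of $e$. Its shape is determined by the five ratios $s_j=\delta_{\pi_j\fl}/\eps$. In $Q$, the function $U$ solves a Dirichlet problem. The constants on the arcs are determined by $s$ and by $v_{\pi_1\fl},v_{\pi_2\fl},v_{\pi_4\fl}$. The values on the four outer segments are then determined by $h_{\pi_2\fl},\dots,h_{\pi_5\fl}$, through \eqref{decomp}.

Collect these three vectors and four functions in $J$. The Dirichlet problem makes sense for arbitrary $J$, provided the functions are $C^1$ and vanish at $0$ and $1$. Reading off the solution on $I_e$, and using the formula for $w_e$ in \eqref{h}, we obtain
$$(h_\fl,r_e)=\mathcal A(s)J+\mathcal B(s),\qquad\mathcal B(s)=\Big(0,\,-\frac{w_\eps}{Lm(\eps s_1)}\Big),$$
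where $\mathcal A(s)$ is linear. By the maximum principle, \eqref{h} holds with $\Gamma=C|J|$. Hence $\|\mathcal A(s)\|\leq\vartheta$ on the cube $|s_j-1|\leq r_0$.

Next, pull the problem back to the domain with $s_1=\dots=s_5=1$, using Lemma \ref{lem_Phi} on each triangle. The parameter $t$ on each segment is preserved. The coefficients are uniformly elliptic, and smooth near the central segment. Their derivatives are bounded by powers of $1/\eps$. The boundary data and their $s$-derivatives have Lipschitz norms at most $\eps^{-C}|J|$.

Differentiate the problem up to three times in $s$. The energy estimate, followed by Schauder estimates on balls of radius comparable to $\eps$ near the central segment, gives $\|\mathcal A\|_{C^3}\leq\eps^{-C}$. Interpolating with the bound for $\mathcal A$ itself, we get $\|\mathcal A\|_{C^2}\leq\vartheta$. Clearly also $\|\mathcal B\|_{C^2}\leq\vartheta$. The data of $X_\eps$ give the output $(h_\eps,0)$. Taylor's formula at these data proves \eqref{rel}.

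\smallskip\noindent{\bf STEP 3.} \emph{Summation.} Put
$$S_1=\Big|\sum_\cR q_\fl\Big|,\qquad S_2=\sum_\cR|q_\fl|^2 .$$
The set $\pi_j\cR$ consists of flags of good triangles with gaps at most $2\eps$, and it has as many elements as $\cR$. So it differs from $\cR$ by at most $2N_i$ flags, on which $|q_\fl|\leq C$. Summing \eqref{rel}, we obtain
\begin{equation}\label{sum1}
\sum_\cR|q'_\fl|^2\leq\vartheta(S_2+N_i),\qquad\Big|\sum_\cR q'_\fl\Big|\leq\vartheta(S_1+S_2+N_i).
\end{equation}

We now estimate the first two components of $q_\fl$. Since $|F_e|\leq M_\eps$, for regular flags we have
$$|F_e-M_\eps\nu_e|^2\leq2M_\eps(M_\eps-\nu_e\cdot F_e)\leq C\eps^{-3}f_e .$$
Using $V_e=(F_e-w_e)/m(\delta_e)$ and \eqref{h}, we find
$$|v_\fl-v_\eps|^2\leq\eps^{-C}\big((\delta_e-\eps)^2+f_e+|q'_\fl|^2\big).$$
Hence $S_2\leq\eps^{-C}(\cD+\sum_\cR|q'_\fl|^2)$. By \eqref{Ni} and \eqref{sum1}, it follows that $S_2\leq\eps^{-C}\cD$ for small $\eps$.

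For $S_1$, note first that $|\sum_\cR(\delta_e-\eps)|\leq\eps^{-C}\cD$, by \eqref{area} and \eqref{Ni}. The second component of $v_\fl$ changes sign when $x''$ is replaced by $x'''$. This replacement preserves $\cR$, so the second components sum to zero. By \eqref{gamma}, the first component of $v_\fl-v_\eps$ is
$$L\big(\delta_e-\eps-g(\delta_e)-f_e-r_e\big),$$
and $g(\delta_e)=g'(\eps)(\delta_e-\eps)+O((\delta_e-\eps)^2)$. Therefore
$$S_1\leq\eps^{-C}\Big(\cD+\Big|\sum_\cR q'_\fl\Big|\Big).$$
By \eqref{sum1} again, $S_1\leq\eps^{-C}\cD$ for small $\eps$.

Inserting the bounds for $S_1$, $S_2$ and $N_i$ into \eqref{sum1} gives \eqref{goal}. This proves \eqref{D2}, and completes the proof of Theorem \ref{thm1}.\qed

\begin{thebibliography}{99}

\bibitem{akl} H. Ammari, H. Kang and M. Lim, Gradient estimates for solutions to the conductivity problem, Math. Ann. 332 (2005), 277--286.

\bibitem{basl} I. Babu\v ska, B. Andersson, P. Smith and K. Levin, Damage analysis of fiber composites. I. Statistical analysis on fiber scale, Comput. Methods Appl. Mech. Engrg. 172 (1999), 27--77.

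\bibitem{bly} E.S. Bao, Y.Y. Li and B. Yin, Gradient estimates for the perfect conductivity problem, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{bk} L. Berlyand and A. Kolpakov, Network approximation in the limit of small interparticle distance of the effective properties of a high-contrast random dispersed composite, Arch. Ration. Mech. Anal. 159 (2001), 179--227.

\bibitem{bm} L. Berlyand and V. Mityushev, Generalized Clausius--Mossotti formula for random composite with circular fibers, J. Stat. Phys. 102 (2001), 115--145.

\bibitem{bpt} D. Bourne, M. Peletier and F. Theil, Optimality of the triangular lattice for a particle system with Wasserstein interaction, Comm. Math. Phys. 329 (2014), 117--140.

\bibitem{cw} H.-C. Chang and L.-C. Wang, A simple proof of Thue's theorem on circle packing, arXiv:1009.4322.

\bibitem{ckmrv} H. Cohn, A. Kumar, S. Miller, D. Radchenko and M. Viazovska, The sphere packing problem in dimension 24, Ann. of Math. 185 (2017), 1017--1033.

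\bibitem{dy} H. Dong and Z. Yang, Recent developments on elliptic equations from composites, arXiv:2604.03584.

\bibitem{ft} L. Fejes T\'oth, Lagerungen in der Ebene, auf der Kugel und im Raum, Springer, 1953.

\bibitem{hales} T. Hales, A proof of the Kepler conjecture, Ann. of Math. 162 (2005), 1065--1185.

\bibitem{hs} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, J. Appl. Phys. 33 (1962), 3125--3131.

\bibitem{kly} H. Kang, M. Lim and K. Yun, Asymptotics and computation of the solution to the conductivity equation in the presence of adjacent inclusions with extreme conductivities, J. Math. Pures Appl. 99 (2013), 234--249.

\bibitem{keller1} J.B. Keller, Conductivity of a medium containing a dense array of perfectly conducting spheres or cylinders or nonconducting cylinders, J. Appl. Phys. 34 (1963), 991--993.

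\bibitem{keller2} J.B. Keller, A theorem on the conductivity of a composite medium, J. Math. Phys. 5 (1964), 548--549.

\bibitem{kozlov} S.M. Kozlov, Geometric aspects of averaging, Russian Math. Surveys 44 (1989), 91--144.

\bibitem{li} H.G. Li, Asymptotics for the electric field concentration in the perfect conductivity problem, SIAM J. Math. Anal. 52 (2020), 3350--3375.

\bibitem{llby} H.G. Li, Y.Y. Li, E.S. Bao and B. Yin, Derivative estimates of solutions of elliptic systems in narrow regions, Quart. Appl. Math. 72 (2014), 589--596.

\bibitem{ln} Y.Y. Li and L. Nirenberg, Estimates for elliptic systems from composite material, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{lv} Y.Y. Li and M. Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{lipton} R. Lipton, Optimal lower bounds on the electric-field concentration in composite media, J. Appl. Phys. 96 (2004), 2821--2827.

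\bibitem{mit} V. Mityushev, Optimal packing of spheres in $\R^d$ and extremal effective conductivity, arXiv:1412.7527.

\bibitem{mr} V. Mityushev and N. Rylko, Optimal distribution of the nonoverlapping conducting disks, Multiscale Model. Simul. 10 (2012), 180--190.

\bibitem{theil} F. Theil, A proof of crystallization in two dimensions, Comm. Math. Phys. 262 (2006), 209--236.

\bibitem{via} M. Viazovska, The sphere packing problem in dimension 8, Ann. of Math. 185 (2017), 991--1015.

\bibitem{yun} K. Yun, Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape, SIAM J. Appl. Math. 67 (2007), 714--730.

\end{thebibliography}

\end{document}
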